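# Exact Quantum Codes for Insertions and Deletions with Logarithmic Redundancy per Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct quantum codes that encode $k$ qubits into $k+O(t\log k)$ qubits and correct any $t$ insertions and deletions with zero error. Their encoders and decoders can be implemented to any precision $\varepsilon$ by circuits of size $\mathrm{poly}(k,\log(1/\varepsilon))$. A lower bound shows that this redundancy is optimal up to a constant factor whenever $t\le k^{1-\gamma}$ for a fixed $\gamma>0$. The best earlier efficient codes that we know of, due to Leahy, Touchette and Yao, need about $\sqrt{kt}$ redundant qubits.

The construction has two parts. The first is a channel simulation: on superpositions of strings without long repeats, insertions and deletions can be turned into phase errors on $O(t)$ short blocks. The second is an exact code for such phase errors that is supported on strings without long repeats. We obtain it by reweighting an approximate code and correcting its decoder with a small rotation.

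## 1 Introduction

A quantum channel that loses or gains qubits at unknown positions is harder to code for than one that corrupts qubits in place. One deletion shifts every later qubit, so it is not an error of low weight. Moreover, the receiver cannot locate the shift by comparing pieces of the message, because such a comparison is a measurement.

In this work, we show that an insertion or deletion nevertheless costs only $O(\log k)$ redundant qubits in a message of $k$ qubits, with exact recovery and efficient algorithms. This is the same order as in classical coding.

**Classical codes.** Levenshtein [Lev66] showed that the optimal redundancy for a fixed number $t$ of deletions in $k$ bits has order $t\log k$. Haeupler and Shahrasbi [HS17] introduced synchronization strings, which reduce insertions and deletions to ordinary errors by indexing the symbols. Haeupler, Shahrasbi and Vitercik [HSV18] turned this into channel simulations, including binary ones that send a header and an index with each chunk of data. Later, Cheng, Jin, Li and Wu [CJLW18] and Haeupler [Hae19] obtained efficient binary codes of redundancy $O(t\log^2(k/t))$ through document exchange, and [CJLW18] also achieved $O(t\log k)$.

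**Quantum codes.** Leahy, Touchette and Yao [LTY19] defined quantum insertion-deletion channels and extended the indexing method to them. For qubits, their redundancy is $\sqrt{kt}$ up to logarithmic factors, and they asked for better bounds. The square root comes from the chunk length $B$: the headers cost at least $k/B$, and the errors destroy $tB$ qubits.

Other constructions include short single-deletion codes [NH20] and permutation-invariant codes [Ouy21, SH21, AAB23], which have vanishing rate. There are also codes obtained from quantum erasure codes or from classical deletion codes [MH21, Hag22, Hag23]. The construction in [Hag22] has rate approaching one for a single deletion, but its redundancy is still of order at least $\sqrt k$.

The general existence theorem of Knill, Laflamme and Viola [KLV00] implies that redundancy $O(t\log k)$ is possible, but it gives no efficient encoder or decoder. To our knowledge, no efficient construction with this redundancy was known.

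### 1.1 Our results

**Theorem 1.1.** *For all $k\ge2$ and $1\le t\le k$, there is a code that encodes $k$ qubits into $k+O(t\log k)$ qubits, corrects $t$ insertions and deletions exactly, and has an efficient encoder and decoder.*

The adversary may choose the error positions in superposition and may insert qubits entangled with its own memory. The polynomial in the running time does not depend on $t$.

**Theorem 1.2.** *Every code that encodes $k\geq t$ qubits and corrects $t$ deletions has redundancy at least $\frac t2\log\lfloor k/t\rfloor$.*

Thus the redundancy of efficient exact codes is $\Theta(t\log k)$ for $t\le k^{1-\gamma}$. We do not determine the leading constant. For $t=k^{1-o(1)}$ the two bounds differ, and for $t$ linear in $k$ we do not improve on [LTY19].

Our code puts no headers in the data. Instead, the data is a superposition of strings without long repeats, and a short protected register holds a classical sketch of the string. The receiver recovers the string coherently. Since there are no long repeats, the alignment left behind depends on only $O(t)$ blocks of $O(\log k)$ bits. The remaining error is therefore a phase error on these blocks.

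The main difficulty is to correct these phase errors. The usual code adds a random Reed–Solomon mask, which makes any $O(t)$ blocks uniformly distributed, so repeats do occur. If we discard the strings with repeats, the code becomes only approximate.

We restore exactness by occasionally overwriting a few blocks, with message-dependent probabilities that cancel the discrepancy. This resembles the correction of almost $k$-wise independent distributions by Alon, Goldreich and Mansour [AGM03]. Here the correction solves an exponentially large linear system, and we must show that it can be applied in polynomial time.

### 1.2 The Organization of the Paper

Section 2 contains the error model and the tools we use. Section 3 proves the lower bound and gives the channel simulation. Section 4 constructs the phase code, and Section 5 combines the two parts.

## 2 Definitions and preliminaries

**Error model.** A *script* is a word in the letters $\mathsf M,\mathsf D_0,\mathsf D_1,\mathsf I_0,\mathsf I_1$. We identify it with the tensor product of its letters, where $\mathsf M$ is the identity on one qubit, $\mathsf D_a=\langle a|$ and $\mathsf I_a=|a\rangle$. Letters other than $\mathsf M$ are *edits*, and their number is the *cost*. A script $A$ sends a basis state $|z\rangle$ either to zero or to a basis state $|A(z)\rangle$. In the second case we say that $A$ *applies* to $z$.

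**Definition 2.1.** An isometry $V$ *corrects $t$ insertions and deletions* if there is an isometry $\mathcal D$, the decoder, with the following property. For every script $A$ of cost at most $t$, there is a vector $\eta_A$ such that
$$\mathcal DAV|\psi\rangle=|\psi\rangle\otimes\eta_A\qquad\text{for all }\psi.$$
Correcting $t$ deletions is defined in the same way, using scripts without insertions.

By linearity, such a code perfectly corrects every channel whose Kraus operators are linear combinations of these scripts. This includes the channels of [LTY19].

An operation is *efficient* if, for every $\varepsilon>0$, a circuit over a fixed universal gate set that implements it within $\varepsilon$ in diamond norm can be written down in time $\mathrm{poly}(k,\log(1/\varepsilon))$. The code itself does not depend on $\varepsilon$. We often use the standard fact that an injection computable in polynomial time in both directions can be applied coherently without garbage.

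**Parameters.** Logarithms are binary. Let $c$ be a large absolute constant, fixed in Section 4.3, and put
$$\tau=2t,\quad \lambda=\lceil2\log k\rceil,\quad \ell=8\lambda,\quad L=2\ell,\quad q=2^L,$$
$$K=40\tau,\quad X=cK,\quad d=4X+2K,\quad N=\lceil k/L\rceil+d,\quad n=NL.$$
Until Section 5 we assume that $k$ is sufficiently large, so that $n\le2^\lambda$.

An $n$-bit string consists of $N$ *blocks* of $L$ bits. A function of the string has *degree at most $j$* if it is a sum of functions that each depend on at most $j$ blocks.

**Good strings.** A *window* is an interval of $\ell$ positions inside one block. Let $s$ consist of the first $n$ bits of a binary de Bruijn sequence of order $\lambda$. Its windows have pairwise different contents.

**Definition 2.2.** A string $z\in\{0,1\}^n$ is *good* if $z_I\ne z_J$ and $z_I\neq s_J$ for all windows $I\ne J$.

**Lemma 2.3.** *The string $s$ is good. A good string stays good if some of its blocks are replaced by the corresponding blocks of $s$. A good string has no two equal substrings of length $\Lambda:=2L$ at different positions.*

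*Proof.* The first two claims follow directly from the definition. A substring of length $2L$ contains a whole block. In a second occurrence, the copy of that block meets at most two blocks, and has at least $\ell$ positions in one of them. This gives two different windows with equal contents. ∎

**Block encodings.** Consider real matrices $M_a$ indexed by a classical string $a$ of polynomial length. We say that they have *weight at most $\alpha$* if the following holds. For every $\varepsilon$, one can write down in time $\mathrm{poly}(k,\log(1/\varepsilon))$ a unitary circuit, controlled on $a$, whose block with all ancillas in state $|0\rangle$ is within $\varepsilon$ of $M_a/\alpha$ in operator norm. In particular $\|M_a\|\le\alpha$. Vectors and scalars count as matrices.

We use the following standard rules [BCC+15, GSLW19].

- **(R1)** The following have weight 1: Hadamard transforms; partial injections computable in polynomial time in both directions; diagonal matrices with polynomial-time computable entries in $[-1,1]$; and normalized uniform superpositions over affine subspaces given by equations.
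- **(R2)** Transposition preserves weight. Weights multiply under products, tensor products and scaling, and add under sums of polynomially many terms. Summing over all values of $j$ bits of the index multiplies the weight by $2^j$. Forming a block-diagonal matrix over part of the index preserves the weight.
- **(R3)** Suppose $M$ has weight $\alpha\le1/2$ and the coefficients $c_j\in[-1,1]$ are efficiently computable. Then $\sum_{j\ge j_0}c_jM^j$ has weight at most $2\alpha^{j_0}$. One truncates the series after $O(\log(1/\varepsilon))$ terms.
- **(R4)** An orthogonal matrix of weight at most 2 can be applied efficiently and coherently, controlled on its index. This is oblivious amplitude amplification.

We nest these rules only to constant depth, so circuit sizes remain polynomial.

## 3 Channel Simulations

We first show that some redundancy is unavoidable. We then simulate a short noiseless channel and use it to simulate a channel with phase errors only.

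### 3.1 A lower bound

*Proof of Theorem 1.2.* Let $V$ be a code of length $n'$, and put $h=\lfloor n'/t\rfloor$. Fix $t$ disjoint intervals of length $h$. Consider the channel that deletes a uniformly random qubit from each interval. Its Kraus operators $E_e$ are scripts multiplied by $h^{-t/2}$.

In one interval, fix a position $i$ and a bit $a$. Deleting position $i$ and deleting position $i'$ give the same string exactly when the input is constant from $i$ to $i'$. This holds for $2^{h-1-|i-i'|}$ inputs having bit $a$ at position $i$, and the sum over $i'$ is at most $3\cdot2^{h-1}$. Hence the nonnegative Gram matrix $(\operatorname{Tr}E_e^\dagger E_{e'})$ has row sums, and so norm, at most $g=2^{n'-t}(3/h)^t$.

Let $R_j$ be the Kraus operators of the decoding channel on strings of length $n'-t$. Then $R_jE_eV=c_{je}I$ with $\sum_{j,e}|c_{je}|^2=1$. Therefore
$$4^k=\sum_{j,e}|\operatorname{Tr}(E_eVR_j)|^2\le g\sum_j\|R_j\|_F^2=4^{n'-t}(3/h)^t.$$
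It follows that $n'-k\ge\frac t2\log(4h/3)\geq\frac t2\log\lfloor k/t\rfloor$. ∎

### 3.2 A short noiseless channel

For a register of $O(\tau\lambda)$ qubits we can afford a header and an index for every symbol. The next lemma uses this method of [HSV18, LTY19]. We include the proof because we need it for all scripts.

**Lemma 3.1.** *For $r=O(\tau\lambda)$, there is an efficient code that encodes $r$ qubits into $O(\tau\lambda)$ qubits and corrects $\tau$ insertions and deletions.*

*Proof.* Encode with a quantum Reed–Solomon code over $\mathbb F_q$ of length $N'=\lceil r/L\rceil+12\tau$ and distance $6\tau+1$ [GGB99]. It efficiently corrects arbitrary errors on $3\tau$ symbols. For the $i$th symbol, let $u_1\cdots u_{2L}$ be the $L$-bit index $i$ followed by the symbol. Send the *packet*
$$1110\,u_10\,u_20\cdots u_{2L}0.$$
A packet ends in 0 and contains 111 only at its start. Hence two occurrences of packets in any string are disjoint.

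The decoder finds all occurrences of packets. It moves everything except their symbol bits to a junk register. For each $i\le N'$, it uses the symbol of the occurrence with index $i$ if there is exactly one, and $|0\rangle$ otherwise. Unused symbols also go to the junk register.

Fix a script of cost at most $\tau$. All but $\tau$ packets arrive untouched, at positions determined by the script. The rest of the received string is determined by the script and the touched packets. It contains all other occurrences, and by its length there are at most $2\tau$ of these.

So, for each basis state of the junk register, the resulting operator is the identity on all but $3\tau$ symbols. The Reed–Solomon decoder corrects it. ∎

### 3.3 Sketches for good strings

The next lemma is classical. It follows the two-stage plan of [CJLW18], which obtains the same size for random strings. It also uses the levels of hashes from [IMS05] and a colouring in the style of [Lin92]. We need it for every good string.

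**Lemma 3.2.** *Every good string $z$ has a sketch of $O(\tau\lambda)$ bits, computable in deterministic polynomial time, with the following property. From the sketch and $y=A(z)$, where $A$ is any script of cost at most $\tau$, one can recover $z$ in deterministic polynomial time.*

*Proof.* We use one fact repeatedly. A vector of $2^{O(\lambda)}$ entries, each of $O(\lambda)$ bits, has a Reed–Solomon syndrome of $O(\tau\lambda)$ bits from which $O(\tau)$ wrong entries can be corrected in polynomial time.

*Stage 1.* In any string, let $g_i$ be the integer formed by the $\Lambda$ bits starting at position $i$. The *neighbours* of $i$ are the other starting positions within distance $\Lambda$.

If $g_i=g_j$ for a neighbour $j$, give $i$ the lowest colour. Otherwise give it the colour $(p,\,g_i\bmod p)$, where $p$ is the least prime dividing none of the differences $g_i-g_j$. The product of these differences has absolute value below $2^{2\Lambda^2}$. Hence $p=O(\Lambda^2)$, and there are $O(\Lambda^4)$ colours, which we order lexicographically.

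An *anchor* is a position whose colour exceeds the colours of all its neighbours. Anchors are more than $\Lambda$ apart. In $z$, neighbours have different colours by Lemma 2.3. Repeatedly moving to a neighbour of larger colour therefore reaches an anchor in $O(\Lambda^4)$ steps. So the anchors cut $z$ into pieces of length at most $B=O(\Lambda^5)$.

Consecutive anchors $i<j$ with $j-i\le B$ form an occurrence of the *link* $(g_i,g_j,j-i)$. This occurrence is determined by the interval $[i-2\Lambda,j+3\Lambda)$. Call it *clean* if that interval lies inside the string and contains no edit. Each position lies in $O(1)$ such intervals, so $z$ and $y$ have only $O(\tau)$ unclean occurrences. Their clean occurrences correspond to each other and have equal contents.

The sketch contains the first anchor of $z$, its value $g_i$, and a syndrome of the indicator vector of the set of links of $z$. The receiver recovers this set. Since the values $g_i$ in $z$ are distinct, it can chain the links together and find all anchors of $z$.

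For each link, the receiver copies the piece of $y$ at its first occurrence, if there is one. A piece can be wrong or missing only if the occurrence in $z$ or the chosen occurrence in $y$ is unclean. The receiver now has a string that agrees with $z$ outside $O(\tau)$ intervals of length at most $B$.

*Stage 2.* Put $B_j=\Lambda\lceil\sqrt\lambda\rceil^j$ and $e=\lceil\lambda/\log\lambda\rceil$. Choose $J=O(1)$ with $B_J\ge B$. Append the same number of zeros to $z$ and $y$ so that $B_J$ divides the length of $z$. Call the aligned intervals of length $B_j$ the *$j$-segments*.

We show, for $j=J,\dots,0$, that the receiver can find a string that is correct on all but $O(\tau)$ of the $j$-segments. Stage 1 gives the case $j=J$.

Suppose the claim holds for some $j\ge1$. Let $\mathcal S$ be the set of $B_j$-bit strings within $2e$ edits of a substring of $z$. Since $\log B_j=O(\log\lambda)$, we have $|\mathcal S|=2^{O(\lambda)}$. Thus the sender can find a prime $p=2^{O(\lambda)}$ such that reduction modulo $p$ is injective on $\mathcal S$. The sketch contains $p$ and a syndrome of the residues of the $j$-segments. The receiver recovers all these residues.

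A *candidate* consists of a $j$-segment, an interval of $y$, and a $B_j$-bit string that has the segment's residue and is within $e$ edits of that interval. There are polynomially many candidates. By dynamic programming, the receiver finds a largest family of candidates with increasing segments and disjoint increasing intervals.

The true alignment shows that this family misses at most $\tau/e$ segments. If a candidate's interval contains at most $e$ edits of $A$, then its string lies in $\mathcal S$ and is therefore correct. So the family has at most $\tau/e$ wrong candidates. The number of wrong or missing $(j-1)$-segments is then at most $2\lceil\sqrt\lambda\rceil\tau/e=O(\tau)$.

Finally, a syndrome of the 0-segments themselves determines $z$. ∎

### 3.4 From insertions and deletions to phase errors

Let $\operatorname{can}(z,y)$ be the lexicographically first script of minimum cost that turns $z$ into $y$. It can be computed by dynamic programming.

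**Lemma 3.3.** *For every script $A$ of cost at most $\tau$, there is a set $U_A$ of at most $K/2$ blocks with the following property. For good $z$, the contents of these blocks determine whether $A$ applies to $z$ and, if it does, determine $\operatorname{can}(z,A(z))$.*

*Proof.* View a script as a lattice path. The vertex $(i,j)$ means that $i$ input bits have been consumed and $j$ output bits produced. Assign an edit starting at $(i,j)$ to the block containing position $\max(i,1)$.

Call an interval $I$ of blocks *dense* if at least $|I|/10$ edits of $A$ are assigned to it. Let $U_A$ be the union of the dense intervals. A minimal subfamily with the same union covers each block at most twice, so $|U_A|\le20\tau=K/2$. Every deleted position lies in $U_A$, so $U_A$ determines whether $A$ applies.

Let $A'$ be a minimum-cost script with $A'(z)=A(z)$. Cut both paths at their common vertices. Each resulting piece is either one common letter or a *detour*, in which the paths share no step.

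Suppose $A$ makes $a$ edits in a detour. Then $A'$ makes at most $a$ edits there, by minimality. Also $a\ge1$, since otherwise both paths would consist of the same letters $\mathsf M$.

From the output of the detour, remove the bits inserted by either path, and cut at the deletions of either path. At most $2a+1$ intervals remain. The two paths copy each of these from two different substrings of $z$, so each is shorter than $\Lambda$. The detour therefore consumes at most $(2a+1)\Lambda+a\le8aL$ input bits. These bits, together with the positions of the detour's $a$ edits, lie in an interval of at most $10a$ blocks. That interval is dense, so the input of every detour lies in $U_A$.

Now let $\tilde z$ be good and agree with $z$ on $U_A$. Every detour has the same input for $\tilde z$ as for $z$, so $A'(\tilde z)=A(\tilde z)$. The same argument applies with $z$ and $\tilde z$ exchanged. Hence the two minimum costs are equal, and so are the two sets of minimum-cost scripts. ∎

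**Theorem 3.4.** *For $r=O(\tau\lambda)$, there is an efficient encoder $\mathcal E$ from $n+r$ qubits to $n+O(\tau\lambda)$ qubits, and an efficient decoder $\mathcal D$, with the following property. For every script $A$ of cost at most $t$, there is a vector-valued function $\Psi_A$ of degree at most $K/2$ such that*
$$\mathcal DA\mathcal E\,|z\rangle|u\rangle=|z\rangle|u\rangle\otimes\Psi_A(z)$$
*for all good $z$ and all $u\in\{0,1\}^r$.*

*Proof.* The encoder computes the sketch of $z$ coherently. It encodes the sketch and $u$ by Lemma 3.1 into $n_2$ qubits, and sends these after $z$.

The decoder splits off the last $n_2$ received qubits. This may move up to $t$ qubits across the true boundary. Moving one qubit is a sum, over its value, of a deletion on one side and an insertion on the other. So $A$ followed by the split is a sum of terms $A_1\otimes A_2$, where both scripts have cost at most $2t=\tau$.

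Consider one term, with $A_1$ applying to $z$, and let $y=A_1(z)$. The decoder of Lemma 3.1 restores the sketch and $u$, leaving a vector $\eta_{A_2}$ that does not depend on them. Next the decoder computes $z$ from $y$ and the sketch, and uses $z$ to erase the sketch. Finally it replaces $y$ by $\operatorname{can}(z,y)$. This last step is reversible, since $z$ and the script determine $y$.

The term contributes $|\operatorname{can}(z,A_1(z))\rangle\otimes\eta_{A_2}$ to $\Psi_A(z)$ if $A_1$ applies to $z$, and zero otherwise. By Lemma 3.3, on good strings this depends on at most $K/2$ blocks. ∎

## 4 Exact Phase Codes on Good Strings

We now correct the phase errors in Theorem 3.4 using only good strings. We first define the strings that the encoder may send.

**Masks.** A message is a string $x$ of $N-d$ blocks. Let $\bar x$ be $x$ preceded by $d$ zero blocks. Let $w\mapsto Mw$, for $w\in\{0,1\}^{dL}$, encode a Reed–Solomon code over $\mathbb F_q$ of length $N$ and dimension $d$, viewed as a binary linear map. Put
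$$y(x,w)=\bar x+Mw.$$
This is a bijection from pairs $(x,w)$ to $n$-bit strings. For fixed $x$ and uniform $w$, any $d$ blocks of $y(x,w)$ are independent and uniform.

**Patterns.** A *pattern* $b$ assigns values to a set $T_b$ of at most $K$ blocks. Write $|b|=|T_b|$, and let $y^b$ be $y$ with these values written into it. We require that every assigned value differs from the corresponding block of $s$, and that $s^b$ is good.

Let $\mathcal B$ be the set of patterns, and let $\mathcal B_0$ contain those with $|b|\le K/2$. By Lemma 2.3, both sets are closed under taking subpatterns. Let $f_b(z)$ indicate that $z$ agrees with $b$.

**Lemma 4.1.** *On good strings, the functions $f_b$ with $b\in\mathcal B_0$ span all functions of degree at most $K/2$. For $b,b'\in\mathcal B_0$, the product $f_bf_{b'}$ equals $f_{b\cup b'}$ if $b\cup b'$ is a pattern, and vanishes on good strings otherwise.*

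*Proof.* The indicator that a block has its value in $s$ is one minus the indicators of all its other values. So it suffices to consider assignments $b$ that avoid the values of $s$. If a good string agrees with such an assignment, then $s^b$ is good by Lemma 2.3. Both claims follow. ∎

**Seeds.** Give each pair $(b,T')$ with $b\in\mathcal B$ and $T'\subseteq T_b$ one *name* $\pi\in\{0,1\}^m$, by listing its blocks, values and flags. Here $m=O(K\lambda)$. Treat every other $m$-bit string as the pair $(\emptyset,\emptyset)$.

A *seed* is a pair $(\pi,w)$. It is *admissible* for $x$ if $y(x,w)^b$ is good. Define $z(x,\pi,w)$ from $y(x,w)^b$ by replacing the blocks in $T_b\setminus T'$ with those of $s$. For an admissible seed this string is good. Note that admissibility does not depend on $T'$.

**Theorem 4.2.** *There are unit vectors $\xi_x$, indexed by seeds and supported on the seeds admissible for $x$, and orthogonal matrices $G_x$, with the following property. For every function $f$ of degree at most $K/2$, the vector*
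$$G_x\sum_{\pi,w}\xi_x(\pi,w)\,f(z(x,\pi,w))\,|\pi,w\rangle$$
*does not depend on $x$. Preparing $\xi_x$ and applying $G_x$, both coherently controlled on $x$, are efficient.*

The rest of this section proves the theorem. Let $\omega=2^{m+dL}$ be the number of seeds. Define a matrix $F_x$, with rows indexed by seeds and columns indexed by $\mathcal B$, by
$$F_x[(\pi,w),b']=\omega^{-1/2}\,\mathbf 1[(\pi,w)\text{ is admissible for }x]\;f_{b'}(z(x,\pi,w)).$$

Call a matrix *tame* if it has weight $2^{O(K\lambda)}$, and *tiny* if it has weight $2^{O(K\lambda)-\lambda X}$. In both definitions the implied constant must not depend on $c$. The product of a tame matrix and a tiny matrix is tiny. Each column of $F_x$ has weight 1, so $F_x$ is tame.

**Conflicts.** Fix $b$. The string $y^b$ fails to be good exactly when one of the following *conflicts* occurs, for windows $I\ne J$ with $I$ outside $T_b$:
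$$y_I=(y^b)_J\qquad\text{or}\qquad y_I=s_J.$$
The remaining conditions of Definition 2.2 hold because $s^b$ is good.

There are at most $2n^2\le2^{2\lambda+1}$ conflicts, and we order them. Each is a system of $\ell$ affine equations that involves one or two blocks of $y$ outside $T_b$. If one involved block is uniform and the other, if any, is fixed, then the conflict has probability exactly $2^{-\ell}$. This also holds for two overlapping windows of one block, since their $\ell$ equations are independent.

In particular, for every $x$, at least half of the seeds are admissible.

### 4.1 A left inverse

Overwriting blocks lets us invert $F_x$ exactly. Define a matrix $Y_0$, with rows indexed by $\mathcal B$ and columns by $\{0,1\}^m$, by
$$Y_0[b,\pi]=(-1)^{|T_b\setminus T'|}\,2^{m/2}\quad\text{if $\pi$ is the name of }(b,T'),$$
and let all other entries be zero. Put $Y=Y_0\otimes\langle+|$, where $|+\rangle$ is the uniform superposition of masks. Both matrices are tame.

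**Lemma 4.3.** *The matrix $H_x=YF_x$ is invertible, and its inverse is tame.*

*Proof.* The entry $H_x[b,b']$ is the average over $w$ of
$$\mathbf 1[y^b\text{ is good}]\sum_{T'\subseteq T_b}(-1)^{|T_b\setminus T'|}f_{b'}(z),$$
where $y=y(x,w)$ and $z$ is the string given by $(b,T')$ and $w$.

If some block of $T_b$ is not in $T_{b'}$, the terms cancel in pairs. Otherwise only $T'=T_b$ can contribute, because $b'$ avoids the values of $s$. Thus $H_x[b,b']=0$ unless $b\subseteq b'$. In that case
$$H_x[b,b']=\Pr_w\big[y^b\text{ is good and }y\text{ agrees with }b'\setminus b\big].$$

Let $\rho=2^{-(\lambda+L+3)}$, and define $H'[b,b']=\rho^{|b'|-|b|}H_x[b,b']$. We bound the weight of $I-H'$.

Its diagonal entry at $b$ is the sum, over conflicts, of the probability that this conflict is the first to occur. The masks that cause a given conflict form an affine subspace of density $2^{-\ell}$. So each term is $2^{-\ell}$ times the expectation of a computable 0/1 diagonal matrix in the uniform superposition over that subspace. The diagonal part therefore has weight at most $2^{2\lambda+1-\ell}\le1/4$.

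Split the off-diagonal part according to the pattern $a=b'\setminus b$. The term for $a$ is $-\rho^{|a|}$ times the partial injection $b'\mapsto b'\setminus a$ times a diagonal matrix of probabilities. It has weight $\rho^{|a|}$. Patterns of size $j$ can be indexed by $j(\lambda+L)$ bits, so the total weight is at most $\sum_{j\ge1}8^{-j}=1/7$.

Thus $I-H'$ has weight at most $1/2$, and $H'^{-1}$ has weight at most 2 by (R3). Undoing the diagonal scaling shows that $H_x^{-1}$ has weight at most $2\rho^{-K}$. ∎

### 4.2 An approximate decoder

**Lemma 4.4.** *There are orthogonal matrices $U_x$ of weight 1 such that $Z_x=U_xF_x-F_0$ is tiny.*

*Proof.* The dual of our Reed–Solomon code has distance $d+1$. So a binary vector $v$ supported on at most $d/2$ blocks can be recovered in polynomial time from its syndrome $M^{\mathsf T}v$.

Let $U_x$ act on the mask register as follows. It applies a Hadamard transform, decodes the result as a syndrome to obtain $v$, multiplies by $(-1)^{v\cdot\bar x}$, and applies a second Hadamard transform. If decoding fails, it uses $v=0$.

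We have $(-1)^{v\cdot y(x,w)}=(-1)^{v\cdot\bar x}(-1)^{(M^{\mathsf T}v)\cdot w}$. Expanding in characters, every function $P$ of degree at most $d/2$ therefore satisfies
$$U_x\sum_wP(y(x,w))|w\rangle=\sum_wP(y(0,w))|w\rangle.\tag{1}$$

We next approximate admissibility by a function of low degree. Fix $b$. For a list $\mathcal C$ of conflicts, let $\operatorname{no}(\mathcal C)$ indicate that none of them occurs. Given a set $W$ of blocks, split $\mathcal C$ into the list $\mathcal C_{\rm in}$ of conflicts involving only blocks of $W$ and the remaining list $\mathcal C_{\rm out}$. Separating cases by the first conflict of $\mathcal C_{\rm out}$ that occurs gives
$$\operatorname{no}(\mathcal C)=\operatorname{no}(\mathcal C_{\rm in})\Big(1-\sum_{e\in\mathcal C_{\rm out}}\mathbf 1_e\,\operatorname{no}(\mathcal C_{\rm out}^{<e})\Big),$$
where $\mathcal C_{\rm out}^{<e}$ consists of the conflicts of $\mathcal C_{\rm out}$ that precede $e$.

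Start with all conflicts and $W=\emptyset$. Apply the identity again to each factor $\operatorname{no}(\mathcal C_{\rm out}^{<e})$, after adding the blocks of $e$ to $W$. Continue to depth $X$. Every term that ends by choosing the summand 1 depends only on the current set $W$. We obtain
$$\mathbf 1[y^b\text{ is good}]=P_b(y)+(-1)^X\sum_{\sigma=(e_1,\dots,e_X)}R_\sigma(y),\tag{2}$$
where $P_b$ has degree at most $2X$.

Each $R_\sigma$ is a 0/1 function computable in polynomial time, and it vanishes unless all of $e_1,\dots,e_X$ occur. In every sequence in the sum, each $e_j$ involves a block that no earlier member involves. At most $2X\le d$ blocks are involved in total. Hence, for every $x$, the masks causing all $X$ conflicts form an affine subspace of density exactly $2^{-\ell X}$.

Substitute (2) into the definition of $F_x$ to write $F_x=F_x^{\rm low}+F_x^{\rm tail}$. For fixed $\pi$ and $b'$, the factor $f_{b'}(z)$ depends on at most $K$ blocks of $y$. Since $2X+K=d/2$, equation (1) gives $U_xF_x^{\rm low}=F_0^{\rm low}$.

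For fixed $b'$ and $\sigma$, the corresponding vector in $F^{\rm tail}_x$ has weight $2^{-\ell X/2}$. Indeed, we prepare a uniform superposition of $\pi$, then the uniform superposition over the affine subspace, and then multiply by $R_\sigma f_{b'}$. If $\sigma$ does not appear in (2) for this $\pi$, we multiply by zero instead.

Summing over $b'$ and $\sigma$, the matrix $F_x^{\rm tail}$ has weight at most
$$2^m\,2^{(2\lambda+1)X}\,2^{-4\lambda X}\le2^{m-\lambda X}.$$
So $Z_x=U_xF_x^{\rm tail}-F_0^{\rm tail}$ is tiny. ∎

### 4.3 Removing the error

Only a fixed number of tiny matrices appear below. We fix $c$ large enough that each has weight at most $1/4$.

We first adjust the probabilities of the seeds so that the patterns have exactly the same statistics for every message. Write $e_b$ for the basis vector of a pattern $b$. Let $\iota$ be the inclusion of $\mathbb R^{\mathcal B_0}$ in $\mathbb R^{\mathcal B}$.

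**Lemma 4.5.** *There are diagonal matrices $\Omega_x$, with $\Omega_x-I$ tiny, such that $\Omega_xF_x\iota$ and $F_0\iota$ have the same Gram matrix.*

*Proof.* Let $\mu_x=F_x^{\mathsf T}F_xe_\emptyset$. Its entry at $b$ is the probability that a uniform seed is admissible and produces a string agreeing with $b$. Since $U_xF_x=F_0+Z_x$, the vector
$$\Delta_x=\mu_0-\mu_x=-(F_0^{\mathsf T}Z_x+Z_x^{\mathsf T}F_0+Z_x^{\mathsf T}Z_x)e_\emptyset$$
is tiny. By Lemma 4.3, so is
$$\theta_x=2^{m/2}\,Y_0^{\mathsf T}(H_x^{-1})^{\mathsf T}\Delta_x.$$

Let $\Theta_x$ be the diagonal matrix with entry $\theta_x[\pi]$ at the seed $(\pi,w)$. Each entry is a scalar $\langle\pi|\theta_x$ of tiny weight, so $\Theta_x$ is tiny by (R2). It is important here that $\theta_x$ does not depend on $w$: no factor involving the number of masks enters its weight.

Define $\Omega_x=(I+\Theta_x)^{1/2}$. By (R3), $\Omega_x-I$ is tiny.

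The vector $Y^{\mathsf T}(H_x^{-1})^{\mathsf T}\Delta_x$ has entry $\omega^{-1/2}\theta_x[\pi]$ at $(\pi,w)$. It agrees with $\Theta_xF_xe_\emptyset$ on admissible seeds, and the other rows of $F_x$ are zero. Therefore
$$F_x^{\mathsf T}\Omega_x^2F_xe_\emptyset=\mu_x+F_x^{\mathsf T}Y^{\mathsf T}(H_x^{-1})^{\mathsf T}\Delta_x=\mu_x+\Delta_x=\mu_0.$$

Now let $b,b'\in\mathcal B_0$. By Lemma 4.1, the inner product of the corresponding columns of $\Omega_xF_x$ is $\mu_0[b\cup b']$ if $b\cup b'$ is a pattern, and zero otherwise. The same is true of $F_0$. ∎

Equality of Gram matrices already implies that an exact decoder exists. A Cayley transform makes it efficient.

**Lemma 4.6.** *Let $P=U_x\Omega_xF_x\iota$ and $Q=F_0\iota$. There is an orthogonal matrix $O_x$ of weight at most 2 such that $O_xP=Q$.*

*Proof.* Put $E=Q-P$ and $C=Q+P$. The matrix
$$E=-Z_x\iota-U_x(\Omega_x-I)F_x\iota$$
is tiny, and $C$ is tame.

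The matrix $Q^-=\iota^{\mathsf T}H_0^{-1}Y$ is a tame left inverse of $Q$. Since $Q^-C=2I-Q^-E$ and $Q^-E$ is tiny, rule (R3) gives a tame left inverse of $C$:
$$C^-=(2I-Q^-E)^{-1}Q^-.$$

By Lemma 4.5, $P^{\mathsf T}P=Q^{\mathsf T}Q$. Hence $E^{\mathsf T}C=Q^{\mathsf T}P-P^{\mathsf T}Q$ is antisymmetric. It follows that
$$S=EC^--(EC^-)^{\mathsf T}+(C^-)^{\mathsf T}E^{\mathsf T}C\,C^-$$
is antisymmetric and tiny. Multiplying by $C$ on the right, the last two terms cancel, so $SC=E$. Equivalently, $(I+S)P=(I-S)Q$.

Take $O_x=(I-S)^{-1}(I+S)$. This matrix is orthogonal and sends $P$ to $Q$. It equals $I+2\sum_{j\ge1}S^j$, so it has weight at most $1+4\cdot\frac14=2$ by (R3). ∎

*Proof of Theorem 4.2.* Let $\kappa=\|F_0e_\emptyset\|$, and define
$$\xi_x=\kappa^{-1}\Omega_xF_xe_\emptyset,\qquad G_x=O_xU_x.$$
By Lemma 4.5, $\xi_x$ is a unit vector. It is supported on admissible seeds because $\Omega_x$ is diagonal.

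For $f=f_b$ with $b\in\mathcal B_0$, the vector in the theorem is
$$\kappa^{-1}G_x\Omega_xF_xe_b=\kappa^{-1}F_0e_b,$$
which does not depend on $x$. Lemma 4.1 extends this to every $f$ of degree at most $K/2$.

By (R4), $G_x$ and its inverse are efficient. Finally, $\xi_x=G_x^{-1}(\kappa^{-1}F_0e_\emptyset)$. The fixed state $\kappa^{-1}F_0e_\emptyset$ is the uniform superposition of the seeds admissible for the zero message. We prepare it by measuring admissibility on the uniform superposition of all seeds. Each attempt succeeds with probability at least $1/2$ and does not touch the message, so $O(\log(1/\varepsilon))$ attempts suffice. ∎

## 5 Application: Qubit Insertion-Deletion Codes

*Proof of Theorem 1.1.* For $k$ below an absolute constant, the construction in Lemma 3.1, with a large enough constant symbol length, suffices. So assume that $k$ is large, and pad the message with zeros to $N-d$ blocks.

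For a message $x$ and a seed $(\pi,w)$, let $u(x,\pi,w)$ consist of $\pi$ and the original blocks of $y(x,w)$ in $T_b$, padded to a fixed length $r=O(\tau\lambda)$. The map
$$(x,\pi,w)\longmapsto\big(z(x,\pi,w),\,u(x,\pi,w)\big)$$
is injective and computable in polynomial time in both directions. To invert it, restore the overwritten blocks and solve for $x$ and $w$.

The encoder prepares $\xi_x$ controlled on $x$, applies this map, and then applies the encoder of Theorem 3.4. Every string $z$ in the resulting superposition is good. The total length is
$$n+O(\tau\lambda)=k+O(t\log k).$$

Let $A$ be a script of cost at most $t$. The decoder applies the decoder of Theorem 3.4 and inverts the map above. On input $\sum_x\psi_x|x\rangle$, it then holds
$$\sum_x\psi_x|x\rangle\otimes\sum_{\pi,w}\xi_x(\pi,w)\,|\pi,w\rangle\otimes\Psi_A(z(x,\pi,w)).$$

It now applies $G_x$ to the seed register, controlled on $x$. Every coordinate of $\Psi_A$ has degree at most $K/2$. By Theorem 4.2, the state of all registers other than the message becomes a vector $\eta_A$ that does not depend on $x$. The output is exactly
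$$\Big(\sum_x\psi_x|x\rangle\Big)\otimes\eta_A.$$
All steps are efficient by Theorems 3.4 and 4.2. ∎
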